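# One State Variable Can Replace Nested Path Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unlike CTL and its relatives, CTL\* allows temporal operators to be nested under a path quantifier. We show that nesting can be traded for a single state variable at polynomial cost. Every formula of CTL\* with past has an equivalent with quadratically many subformulas in one-variable hybrid ECTL+Past with the existential binder. Satisfiability for this logic is 2EXPTIME-complete, as it is for CTL\*. Without a variable, every finite set of MSO-definable modalities needs exponentially many subformulas.

We also determine the expressive power of hybrid CTL\* on trees. With $v$ variables, it collapses to hybrid ECTL+Past with $v$ variables and only the downarrow binder. In particular, Weber's one-variable logic is expressively complete for monadic path logic on binary trees.

The translation rests on a normal form for linear-time formulas, obtained by a priority argument.

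## 1 Introduction

Branching-time logics come in two styles. CTL and its extension ECTL by a fairness operator are generated by a few modalities. CTL\* admits an arbitrary linear-time formula under each path quantifier [5], which makes it as expressive as the bisimulation-invariant part of monadic path logic (MPL) [8,13]. Rabinovich and Maoz proved that no finite set of future modalities generates CTL\* [15].

Weber [21] extended the logics of the first style by a state variable and the binder $\downarrow$, which names the current node. He proved that satisfiability for one-variable hybrid ECTL+Past is 2EXPTIME-complete, and asked about the expressiveness and complexity of hybrid CTL\*. The complexity is non-elementary already with one variable [22]. As for expressiveness, Kara et al. showed that hybrid CTL does not capture CTL\* with any number of variables [10]. Kernberger and Lange obtained further separation and collapse results on various classes of structures [11].

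The closest earlier result is due to Laroussinie and Schnoebelen [12]; see also the account in [23]. They showed that ECTL becomes as expressive as CTL\* if one adds Boolean combinations of path formulas, past modalities, and an operator N that forgets the past. Their proof uses Gabbay's separation theorem and gives no polynomial bound. For first-order logic on trees, expressively complete logics with past modalities go back to Schlingloff [16] and are studied further in [1].

This paper asks whether a CTL-like logic can replace CTL\* without a loss in either succinctness or complexity. We measure the *size* of a formula by its number of distinct subformulas, which is the parameter that governs automata constructions.

Our main result is that one state variable achieves this, if it may be bound by the hybrid quantifier $\exists$. CTL\* with past translates into one-variable hybrid ECTL+Past with quadratic size (Theorem 4.2), and satisfiability for the target logic is 2EXPTIME-complete (Theorem 4.4). The variable is necessary: without it, every finite set of MSO-definable modalities requires exponential size (Proposition 4.1).

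If size is disregarded, $\downarrow$ suffices. For every $v\ge1$, hybrid CTL\* with $v$ variables collapses to hybrid ECTL+Past with $v$ variables (Theorem 3.3). This answers Weber's question on expressiveness. We also answer his question whether "until" adds power to the one-variable logic with only "next" and "eventually": it does (Theorem 3.5).

The main proof combines three known ideas. The first is to evaluate a formula with advice on which subformulas hold infinitely often, as Esparza, Křetínský and Sickert do [6]. The second is three-valued evaluation on truncated paths [4]. The third is the tree of strategies from computability theory [17]. Instead of enumerating the exponentially many possible pieces of advice, we compute one guess at each node, in such a way that the largest guess made infinitely often is correct.

Section 2 fixes the logics and lists the results we use. Section 3 deals with expressive power. Section 4 contains the translation and the complexity result, and Section 5 proves the normal form behind the translation. Open problems follow in Section 6.

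## 2 Preliminaries

A *tree* is a nonempty prefix-closed set $T\subseteq\mathbb N^*$ in which every node has a child and is labeled by a set of propositions. It is *$k$-ary* if every node has exactly $k$ children. The root is $\varepsilon$, and $n\le y$ means that $n$ is an ancestor of $y$; every node is its own ancestor. *Paths* are infinite and start at the root. None of our logics can refer to the order of siblings.

### 2.1 Branching-Time Logics

The state formulas $\varphi$ and path formulas $\psi$ of CTL\* with past, written PCTL\*, are given by

$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid \mathrm E\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid \mathrm X\psi\mid\psi\,\mathrm U\,\psi\mid \mathrm Y\psi\mid\psi\,\mathrm S\,\psi .$$

The formula $\mathrm E\psi$ holds at $n$ if $\psi$ holds at position $n$ of some path through $n$. On a path, $\mathrm X$ and $\mathrm Y$ refer to the next and the previous position, and $\mathrm Y\alpha$ is false at the root. The formula $\alpha\,\mathrm U\,\beta$ holds at $t$ if $\beta$ holds at some $t'\ge t$ and $\alpha$ holds on $[t,t')$. The formula $\alpha\,\mathrm S\,\beta$ holds at $t$ if $\beta$ holds at some $t'\le t$ and $\alpha$ holds on $(t',t]$.

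We write $\mathrm F\alpha$, $\mathrm G\alpha$, $\mathrm F^\infty\alpha$ and $\mathrm P\alpha$ for $\top\,\mathrm U\,\alpha$, $\neg\mathrm F\neg\alpha$, $\mathrm{GF}\alpha$ and $\top\,\mathrm S\,\alpha$. If $\alpha,\beta$ are state formulas, we treat $\mathrm Y\alpha$ and $\alpha\,\mathrm S\,\beta$ as state formulas. The counting modality $\mathrm D^j\alpha$ says that at least $j$ children satisfy $\alpha$.

The following logics are generated by the Boolean connectives and the listed modalities.

- UB: $\mathrm{EX}$, $\mathrm{EF}$, $\mathrm{EG}$.
- CTL: $\mathrm{EX}$, $\mathrm{EU}$, $\mathrm{EG}$.
- PECTL, that is, ECTL+Past: the modalities of CTL, and $\mathrm{EF}^\infty$, $\mathrm Y$, $\mathrm S$.
- $\mathrm{FC}_m$, fair CTL with past and counting: $\mathrm{EX}$, $\mathrm{EU}$, $\mathrm E(\mathrm G\alpha\wedge\mathrm F^\infty\beta)$, $\mathrm Y$, $\mathrm S$, and $\mathrm D^j$ for $j\le m$.

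Since $\mathrm D^1=\mathrm{EX}$, the logic $\mathrm{FC}_1$ has five modalities. MPL is monadic second-order logic (MSO) over $\le$ with set quantification restricted to paths.

### 2.2 Hybrid Branching-Time Logics

For a logic $L$, the logic $\mathrm H^vL$ has $v$ variables ranging over nodes and the additional state formulas

$$x,\qquad \mathit{root},\qquad {\downarrow}x\,\varphi,\qquad @_x\varphi,\qquad @_{\mathit{root}}\varphi .$$

The atom $x$ holds exactly at the node assigned to $x$, and $\mathit{root}$ holds exactly at the root. The binder ${\downarrow}x$ assigns the current node to $x$. The operators $@_x$ and $@_{\mathit{root}}$ move the evaluation to the respective node. The logic of Weber's main theorem is $\mathrm H^1\mathrm{PECTL}$.

The logic $\mathrm H^v_\exists L$ also has the binder $\exists x\,\varphi$ [2]. It holds if $\varphi$ holds at the current node for some choice of $x$. Thus ${\downarrow}x\,\varphi$ can be written as $\exists x(x\wedge\varphi)$.

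We compare logics by their closed state formulas. Two such formulas are *equivalent* if they agree at all nodes of all trees, and *initially equivalent* if they agree at all roots. The *length* of a formula is its number of symbols, and its *size* is its number of distinct subformulas.

### 2.3 Words and Tree Automata

FO denotes first-order logic with $\le$ and unary predicates. We use the following results, all of which are effective.

**(F1)** Every FO sentence about nonempty finite words is equivalent to a formula built with Boolean connectives, $\mathrm Y$ and $\mathrm S$, evaluated at the last position [9].

**(F2)** Every FO-definable $\omega$-language is a finite union of sets of the form "infinitely many prefixes are in $U$ and only finitely many are in $V$", with $U$ and $V$ FO-definable [18].

**(F3)** Consider structures obtained from a finite labeled tree $H$, possibly with distinguished nodes, by attaching a finite or infinite word $W$ as a new branch below a node $b$. An FO sentence about such structures may use a predicate for $W$. It is equivalent to a finite disjunction of conditions "$(H,b)\models\chi_j$ and $W\models\lambda_j$", with $\chi_j,\lambda_j$ in FO. This is a case of the Feferman–Vaught theorem [7], since the structure is definable in the disjoint union of $(H,b)$ and $W$.

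**(F4)** A two-way alternating parity automaton on binary trees with $s$ states has an equivalent nondeterministic parity automaton with $2^{\mathrm{poly}(s)}$ states and $\mathrm{poly}(s)$ priorities [19]. Emptiness of a nondeterministic automaton with $N$ states, $d$ priorities and alphabet $\Sigma$ is decidable in time $(N|\Sigma|)^{O(d)}$.

## 3 Expressivity

We first eliminate nesting without using variables. We then extend the argument to hybrid CTL\*, and finally consider what happens without past modalities.

### 3.1 A Finite Basis for CTL\*

Given a finite set $\Gamma$ of state formulas, label each node by the set of formulas from $\Gamma$ that it satisfies. Let $w[n,y]$ be the word read from $n$ down to $y$. By (F1), past modalities can express any FO property of $w[\varepsilon,y]$ at $y$. The next lemma handles words that begin at the current node. Its proof orders merging runs by age, a familiar device from determinization.

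**Lemma 3.1.** Let $\Gamma\subseteq\mathrm{FC}_m$, let $K$ be an FO-definable language of finite words, and let $L$ be an FO-definable $\omega$-language. The following properties of a node $n$ are expressible in $\mathrm{FC}_m$:

(a) $w[n,y]\in K$ for some $y\ge n$;

(b) some path through $n$ spells a word in $L$ from $n$ on.

*Proof.* By (F2), we may assume that $L$ is given by a single pair $U,V$. For (a), put $U=V=K$. Choose a quantifier rank at which $U$ and $V$ are definable. Equivalence of words up to this rank is a congruence with finitely many classes, each of them FO-definable. Let $\mathrm{tp}(s,y)$ be the class of $w[s,y]$.

For a fixed node $y$, let $s$ move from the root to $y$, and list the classes $\mathrm{tp}(s,y)$ in order of first appearance. Let $\mathrm{rk}(s,y)$ be the position of $\mathrm{tp}(s,y)$ in this list. Ranks are bounded by the number of classes.

Ranks do not increase when $y$ is replaced by a child $y'$. Indeed, let $s_0$ be the least node with $\mathrm{tp}(s_0,y)=\mathrm{tp}(s,y)$. By congruence, $\mathrm{tp}(s_0,y')=\mathrm{tp}(s,y')$ and

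$$\mathrm{rk}(s,y')\le|\{\mathrm{tp}(t,y'):t\le s_0\}|\le|\{\mathrm{tp}(t,y):t\le s_0\}|=\mathrm{rk}(s,y).$$

The following are FO properties of $w[\varepsilon,y]$, and hence expressible at $y$:

- $\mathit{new}_i$: $\mathrm{rk}(y,y)=i$;
- $\mathit{move}_{ij}$: some $s<y$ has rank $i$ at the parent of $y$ and rank $j$ at $y$;
- $U_i$: some $s\le y$ has rank $i$ at $y$ and satisfies $w[s,y]\in U$;
- $V_i$: the same with $V$ in place of $U$.

Nodes of equal rank have equal classes, so the choice of $s$ in these conditions does not matter. Given formulas $\gamma_i$, define by induction on $i$

$$R_i=\gamma_i\vee\mathrm{EX}\,\mathrm E\Big(\mathit{move}_{ii}\ \mathrm U\ \big((\mathit{move}_{ii}\wedge\gamma_i)\vee\bigvee_{j<i}(\mathit{move}_{ij}\wedge R_j)\big)\Big).$$

If $\mathrm{rk}(n,z)=i$, then $R_i$ holds at $z$ iff some $y\ge z$ satisfies $\gamma_{\mathrm{rk}(n,y)}$. This follows by induction on $i$: either the rank stays $i$ up to $y$, or it drops to some $j<i$ at a first node.

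Now consider $\bigvee_i(\mathit{new}_i\wedge R_i)$. With $\gamma_i=U_i$ it expresses (a). Along every path the rank of $n$ is eventually constant, so it expresses (b) with

$$\gamma_i=\mathrm{EX}\,\mathrm E\big(\mathrm G(\mathit{move}_{ii}\wedge\neg V_i)\wedge\mathrm F^\infty U_i\big).\qquad\square$$

We obtain a version of the result of [12] that needs no N.

**Theorem 3.2.** For $m\ge1$, PCTL\* extended by $\mathrm D^1,\dots,\mathrm D^m$ has the same expressive power as $\mathrm{FC}_m$. In particular, five modalities generate PCTL\*.

*Proof.* We translate by induction. Consider $\mathrm E\psi$, and let $\Gamma\subseteq\mathrm{FC}_m$ consist of the translations of the maximal state subformulas of $\psi$. The truth of $\psi$ at $n$ is an FO property of the labeled path with $n$ distinguished. By (F3), it is a disjunction of conditions $\chi_j$ on $w[\varepsilon,n]$ combined with conditions $\lambda_j$ on the rest of the path. Express $\chi_j$ by (F1), and let $\gamma_j$ be the formula that Lemma 3.1(b) gives for $\lambda_j$. Then $\mathrm E\psi$ is equivalent to $\bigvee_j(\chi_j\wedge\mathrm{EX}\gamma_j)$. The converse inclusion is syntactic. $\square$

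### 3.2 Capturing Hybrid CTL\*

The only expressive power that variables add to PCTL\* is the counting of children. The proof follows the composition method of [8,13] and keeps track of the number of variables.

**Theorem 3.3.** For every $v\ge1$, the logics $\mathrm H^v_\exists\mathrm{PCTL}^*$, $\mathrm H^v\mathrm{PECTL}$ and $\mathrm{FC}_{v+1}$ have the same expressive power. The translations are effective.

*Proof.* The second logic is a fragment of the first. The third translates into the second, since for closed $\alpha,\beta$

$$\mathrm E(\mathrm G\alpha\wedge\mathrm F^\infty\beta)\equiv{\downarrow}x\,\mathrm{EF}^\infty\big(\beta\wedge(\alpha\,\mathrm S\,(x\wedge\alpha))\big),$$

$$\mathrm D^j\alpha\equiv\mathrm{EX}\big(\alpha\wedge{\downarrow}x_1\mathrm Y\,\mathrm{EX}(\alpha\wedge\neg x_1\wedge{\downarrow}x_2\mathrm Y\,\mathrm{EX}(\alpha\wedge\neg x_1\wedge\neg x_2\wedge\cdots))\big).$$

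The last formula has $j$ occurrences of $\mathrm{EX}$ and uses $j-1$ variables.

It remains to translate the first logic into the third. The *hull* of a tuple of nodes is the set of all their ancestors. Call a property of a tuple *local* if it is FO-definable in the hull, where formulas of $\mathrm{FC}_{v+1}$, evaluated in the whole tree, serve as unary predicates. By relativizing quantifiers, a local property is also FO-definable in every ancestor-closed superset of the hull.

We claim that the truth of each state formula is a local property of $(n,u_1,\dots,u_v)$, where $n$ is the current node and $u_i$ is the value of $x_i$. For a closed formula we can then take $u_1=\dots=u_v=n$, and (F1) finishes the proof.

The claim is proved by induction. Atoms and Boolean connectives are immediate, and $\downarrow$ and $@$ are substitutions. For the other cases we use the following observation.

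$(*)$ Let $H$ be a hull and $\gamma\in\mathrm{FC}_{v+1}$. For nodes $b\in H$ with at most $v$ children in $H$, the property "$b$ has a child outside $H$ that satisfies $\gamma$" is FO-definable in $H$.

Indeed, the property says that for some $l\le v$, exactly $l$ children of $b$ in $H$ satisfy $\gamma$, and $\mathrm D^{l+1}\gamma$ holds at $b$.

*Case $\mathrm E\psi$.* Let $H$ be the hull of $(n,u_1,\dots,u_v)$. A path $\pi$ through $n$ has a last node $b\ge n$ in $H$ and continues with an infinite word $W$. By induction, the truth of $\psi$ at $n$ is an FO property of $H\cup\pi$. Apply (F3) to obtain pairs $(\chi_j,\lambda_j)$, and let $\gamma_j$ be the formula that Lemma 3.1(b) gives for $\lambda_j$.

Then $\mathrm E\psi$ holds iff there are $j$ and $b\in H$ such that $b\ge n$, $(H,b)\models\chi_j$, and $b$ has a child outside $H$ satisfying $\gamma_j$. As $b\ge n$, each child of $b$ in $H$ is an ancestor of some $u_i$. So $(*)$ applies.

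*Case $\exists x_i\,\varphi$.* Let $H$ be the hull of $n$ and the nodes $u_j$ with $j\ne i$. It is generated by $v$ nodes, so every node has at most $v$ children in $H$. A witness inside $H$ is handled by an FO quantifier. A witness outside $H$ is the last node of a finite word $W$ attached below some $b\in H$. This is handled as in the previous case, using (F3), Lemma 3.1(a) and $(*)$. $\square$

**Corollary 3.4.** Under initial equivalence:

(a) $\bigcup_v\mathrm H^v\mathrm{PECTL}$ is as expressive as MPL.

(b) On $k$-ary trees, $\mathrm H^v\mathrm{PECTL}$ is as expressive as MPL if and only if $k\le2v+2$.

*Proof.* Hybrid formulas translate into MPL by writing out their semantics. Moller and Rabinovich proved that MPL is as expressive as CTL\* with all the modalities $\mathrm D^j$ [13]. So (a) follows from Theorems 3.2 and 3.3.

On $k$-ary trees, $\mathrm D^j\alpha\equiv\neg\mathrm D^{k-j+1}\neg\alpha$ for $j\le k$. If $k\le 2v+2$, one of $j$ and $k-j+1$ is at most $v+1$, so $\mathrm{FC}_{v+1}$ suffices.

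If $k\ge2v+3$, take two trees in which $p$ holds at exactly $v+1$, respectively $v+2$, children of the root and nowhere else. In both trees the root has at least $v+1$ children with $p$ and at least $v+1$ without. By induction on formulas, $\mathrm{FC}_{v+1}$ cannot distinguish them, while $\mathrm D^{v+2}p$ does. $\square$

Thus the inclusion of Weber's logic in MPL, noted to be strict in [21], is an equality on $k$-ary trees for $k\le4$.

### 3.3 Until Without the Past

For closed $\alpha,\beta$, a variable and past modalities express $\mathrm E(\alpha\,\mathrm U\,\beta)$ as

$${\downarrow}x\,\mathrm{EF}\big(\beta\wedge(x\vee\mathrm Y(\alpha\,\mathrm S\,(x\wedge\alpha)))\big).$$

A variable can also simulate past modalities [21]. However, one variable cannot do both jobs at once.

**Theorem 3.5.** No formula of $\mathrm H^1\mathrm{UB}$ is initially equivalent to $\xi=\mathrm{EF}(\mathrm E(a\,\mathrm U\,b)\wedge\mathrm E(a\,\mathrm U\,c))$, even on binary trees. Hence $\mathrm H^1\mathrm{UB}$ is strictly less expressive than $\mathrm H^1\mathrm{CTL}$.

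*Proof.* Let $L_0$ be UB extended by $\mathrm Y$, $\mathrm S$ and $\mathrm D^2$.

*Step 1: closed $\mathrm H^1\mathrm{UB}$-formulas are expressible in $L_0$.* We show by induction that each formula $\varphi$, evaluated at $n$ with $x$ at $u$, has the following two descriptions.

(i) For $n\le u$, it is an FO property of $w[\varepsilon,u]$ with $n$ distinguished, using predicates from $L_0$.

(ii) For $n\not\le u$, it is a finite disjunction of conditions "$\alpha_j$ holds at $u$ and $\beta_j$ holds at $n$". Here $\alpha_j,\beta_j\in L_0$, and exactly one $\alpha_j$ holds at each node.

Atoms and Boolean connectives are immediate. By (i) and (F1), ${\downarrow}x\,\varphi$ is an $L_0$-property of $n$, while $@_x\varphi$ and $@_{\mathit{root}}\varphi$ are $L_0$-properties of $u$. These have both descriptions.

Now let $O\in\{\mathrm{EX},\mathrm{EF},\mathrm{EG}\}$. If $n\not\le u$, no descendant of $n$ is an ancestor of $u$. So (ii) for $O\varphi$ results from replacing $\beta_j$ by $O\beta_j$. For (i), the part of a witness that lies on the path to $u$ is described in FO. A witness that leaves this path does so through a child satisfying $\beta_j$, $\mathrm{EF}\beta_j$ or $\mathrm{EG}\beta_j$, respectively, where $\alpha_j$ holds at $u$. The existence of such a child is expressed as in $(*)$, using $\mathrm{EX}$ and $\mathrm D^2$.

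*Step 2: $\xi$ is not expressible in $L_0$.* Let $e_1e_2\cdots\in\{b,c\}^\omega$ contain every finite word over $\{b,c\}$ as a factor. Fix $K\ge2$, let $w=a^Ke_1a^Ke_2\cdots$, and call the factors $a^Ke_i$ *blocks*. Let $w_N$ result from $w$ by changing $e_N$ to the other letter.

In the binary tree $T_\infty$, all paths spell $w$. In $T_N$, a path spells $w$ or $w_N$ according to whether it turns left or right at the first node of block $N$. Then $\xi$ holds in $T_N$ but not in $T_\infty$.

For $d<K$, all paths through a node $n$ spell the same word up to $d$ steps after $n$. Call it $w^{(d)}(n)$. If $d<K-1$, this word is the same for siblings.

Let $\varphi\in L_0$ have at most $d<K$ nested occurrences of $\mathrm{EX}$ and $\mathrm D^2$. We claim that there is a regular language $R$ such that, for all large $N$ including $\infty$, the formula $\varphi$ holds at $n$ in $T_N$ iff $w^{(d)}(n)\in R$. For $K$ large enough, $\varphi$ then cannot separate $T_N$ from $T_\infty$, and the theorem follows.

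The claim is proved by induction. Atoms, Boolean connectives, $\mathrm Y$ and $\mathrm S$ are handled by closure properties of regular languages. In $\mathrm{EX}\alpha$ and $\mathrm D^2\alpha$, the two children agree on $\alpha$, so the language for $\alpha$ and $d-1$ can be used.

For $\mathrm{EF}\alpha$ and $\mathrm{EG}\alpha$, take a deterministic automaton for the language of $\alpha$. Consider the graph on its states whose edges are given by the two possible blocks. Some sequence of blocks leads from every state into a bottom strongly connected component. So after some number $N_1$ of blocks, the run on $w$ is in such a component, and so is the run on $w_N$ for $N>N_1$. Some further sequence of blocks traverses all edges of this component from each of its states. That sequence occurs infinitely often in $w$ and in $w_N$.

Hence, after the first $N_1$ blocks, all these runs visit the same states, each infinitely often. For large $N$, therefore, $\alpha$ either holds infinitely often on all paths or holds nowhere beyond these blocks, and the same is true of $\neg\alpha$. So $\mathrm{EF}\alpha$ and $\mathrm{EG}\alpha$ have fixed truth values beyond the first $N_1$ blocks. Within these blocks, the truth of $\alpha$ depends only on the depth of the node, and thus so does that of $\mathrm{EF}\alpha$ and $\mathrm{EG}\alpha$. An eventually constant property of the depth is regular. $\square$

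## 4 Succinctness and Complexity of Satisfiability

Theorem 3.2 cannot be made efficient, whichever modalities we choose. Call a modality *MSO-definable* if an MSO formula defines the set of nodes where it holds from the sets where its arguments hold. Such a modality may look in any direction of the tree.

**Proposition 4.1.** There are CTL\*-formulas $\varphi_n$ of length $O(n)$ with the following property. For every finite set $C$ of MSO-definable modalities, each formula built from $C$ and Boolean connectives that is initially equivalent to $\varphi_n$ on binary trees has size $\Omega(2^n)$.

*Proof.* Let

$$\varphi_n=\neg\mathrm E\Big(\mathrm Fe\wedge\mathrm G\big(q\to\bigvee_{i=1}^n\neg(p_i\leftrightarrow\mathrm F(e\wedge p_i))\big)\Big).$$

For nonempty sets $A,B\subseteq\{0,1\}^n$, define a binary tree $T(A,B)$ as follows. The first $2^n$ nodes of the leftmost path carry $q$ and list the elements of $A$, with repetitions, as values of $p_1,\dots,p_n$. Let $z$ be the next node on that path. Below $z$, pairwise incomparable nodes carry $e$ and list the elements of $B$. There are no other labels. Then $T(A,B)\models\varphi_n$ iff $B\subseteq A$.

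By Rabin's theorem [14], each modality has a fixed nondeterministic tree automaton that checks its result against its arguments. A formula of size $s$ can thus be verified by guessing the truth values of its subformulas and running at most $s$ such automata in parallel. The guesses and states at $z$ take $2^{O(s)}$ values.

Suppose that accepting runs on $T(A,A)$ and $T(B,B)$ agree at $z$. Exchanging the subtrees at $z$ shows that $T(A,B)$ and $T(B,A)$ are accepted, so $A=B$. Hence $2^{O(s)}\ge2^{2^n}-1$. $\square$

To remove this blow-up with a variable, we approximate path formulas on finite prefixes. Fix a path formula $\psi$, regard its maximal state subformulas as atoms, and fix a path, with positions $0,1,2,\dots$. Let $\theta_1,\dots,\theta_m$ be the until-subformulas of $\psi$, listed so that every formula comes after its proper subformulas.

Take a *horizon* $y\in\mathbb N$ and an *advice* $\sigma\in\{0,1\}^m$. The bit $\sigma_i$ is a guess whether $\theta_i$ holds infinitely often. For each subformula $\chi$ we define sets $\chi^+(y,\sigma)$ and $\chi^-(y,\sigma)$ of positions in $[0,y]$, where $\chi$ is declared true and false, respectively.

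| $\chi$ | $\chi^+$ | $\chi^-$ |
|---|---|---|
| atom $p$ | $p$ | $\neg p$ |
| $\neg\alpha$ | $\alpha^-$ | $\alpha^+$ |
| $\alpha\wedge\beta$ | $\alpha^+\wedge\beta^+$ | $\alpha^-\vee\beta^-$ |
| $\mathrm X\alpha$ | $\mathrm X\alpha^+$ | $\mathrm X\alpha^-$ |
| $\mathrm Y\alpha$ | $\mathrm Y\alpha^+$ | $\neg\mathrm Y\neg\alpha^-$ |
| $\alpha\,\mathrm S\,\beta$ | $\alpha^+\,\mathrm S\,\beta^+$ | $\neg(\neg\alpha^-\,\mathrm S\,\neg\beta^-)$ |
| $\theta_i=\alpha\,\mathrm U\,\beta$ | $\alpha^+\,\mathrm U\,\beta^+$ | $\beta^-\,\mathrm U\,(\alpha^-\wedge\beta^-)$ if $\sigma_i=1$; $\ \neg\theta_i^+$ if $\sigma_i=0$ |

The operators in the last two columns are evaluated on the finite word $[0,y]$. In particular, $\mathrm X$ is false at $y$, and $\mathrm U$ needs a witness in $[0,y]$. Note that $\theta_i^+(y,\sigma)$ depends on $\sigma$ only through the prefix $\sigma_{<i}=(\sigma_1,\dots,\sigma_{i-1})$.

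Next we define a *guess* $\delta(y)\in\{0,1\}^m$ at every position $y$, one bit at a time. Suppose that $\delta_{<i}$ has been defined at all positions. Then the set

$$N_i(y)=\theta_i^+(y,\delta(y))$$

is determined. The *$i$-predecessor* of $y$ is the largest $y'<y$ with $\delta_{<i}(y')=\delta_{<i}(y)$. Put

$$\delta_i(y)=1\iff N_i(y)\not\subseteq N_i(y'),$$

where $N_i(y')$ is read as $\emptyset$ if $y$ has no $i$-predecessor. So the guess is 1 if a new position for $\theta_i$ has been found since the same earlier guesses were last made. The value $\delta(y)$ depends only on the atoms in $[0,y]$.

Order $\{0,1\}^m$ lexicographically. A position $y$ is *stable* if $\delta(z)\le\delta(y)$ for all $z\ge y$, with equality for infinitely many $z$. Theorem 5.1 will show:

$$\psi\text{ holds at }t\quad\iff\quad t\in\psi^+(y,\delta(y))\text{ for some stable }y.\tag{1}$$

This gives our main result.

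**Theorem 4.2.** For every PCTL\*-formula of length $\ell$, an equivalent $\mathrm H^1_\exists\mathrm{PECTL}$-formula of size $O(\ell^2)$ can be computed in polynomial time, with subformulas shared. More generally, $\mathrm H^v_\exists\mathrm{PCTL}^*$ translates into $\mathrm H^{v+1}_\exists\mathrm{PECTL}$ within the same bounds.

*Proof.* Let $x$ be a variable that does not occur in the input. We translate the subformulas $\mathrm E\psi$ from the inside out, so that $x$ is never free in a translated state subformula. The other variables keep their values along a path. We may therefore treat the translated maximal state subformulas of $\psi$ as atoms.

We construct formulas $d_i$ that express $\delta_i=1$ and in which $x$ is not free. Along with them we define

$$\mathit{same}_i=\bigwedge_{j<i}(d_j\leftrightarrow@_xd_j),\qquad h_0=\mathrm{EF}x,\qquad h_i=\mathrm{EF}(\mathit{same}_i\wedge\mathrm{EX}\,h_0).$$

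Suppose that $x$ is assigned to $y$. Then $h_0$ holds exactly at the ancestors of $y$. For $i\ge1$, the formula $h_i$ holds exactly at the ancestors of the $i$-predecessor of $y$, and nowhere if there is none. Each of these formulas thus marks a horizon.

For $h\in\{h_0,\dots,h_m\}$, define state formulas $\chi^+[h]$ and $\chi^-[h]$ by following the table with three replacements:

- $\mathrm X\alpha$ becomes $\mathrm{EX}(h\wedge\alpha)$;
- $\alpha\,\mathrm U\,\beta$ becomes $\mathrm E(\alpha\,\mathrm U\,(h\wedge\beta))$;
- the test $\sigma_j=1$ becomes $@_xd_j$.

The guard $h$ confines the future modalities to the path leading to the horizon. Hence, at nodes satisfying $h$, the formula $\chi^\pm[h]$ defines $\chi^\pm$ for that horizon and the advice $\delta(y)$. Now put

$$d_i={\downarrow}x\,\mathrm P\big(\theta_i^+[h_0]\wedge\neg(h_i\wedge\theta_i^+[h_i])\big).$$

The right-hand side uses only those $d_j$ with $j<i$, so the definition is not circular. The $i$-predecessor $y'$ agrees with $y$ on $\delta_{<i}$. Therefore $h_i\wedge\theta_i^+[h_i]$ defines $N_i(y')$, and $d_i$ expresses $N_i(y)\not\subseteq N_i(y')$, as required.

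Finally, let

$$\mathit{le}=\bigwedge_{i\le m}\big((\mathit{same}_i\wedge d_i)\to@_xd_i\big),\qquad \mathit{stable}={\downarrow}x\,\mathrm{EF}^\infty\big(\mathit{same}_{m+1}\wedge(\mathit{le}\ \mathrm S\ x)\big).$$

The formula $\mathit{le}$ says that the current guess is lexicographically at most the guess at $x$. So $\mathit{stable}$ holds at $y$ iff $y$ is stable on some path through $y$. The set $\psi^+(y,\delta(y))$ does not depend on how the path continues after $y$. Hence (1) yields

$$\mathrm E\psi\ \equiv\ \exists x\,\big(h_0\wedge\psi^+[h_0]\wedge@_x\,\mathit{stable}\big).$$

Let $r$ be the length of $\psi$, with atoms counted as single symbols. Each of the $O(r^2)$ formulas $\chi^\pm[h]$ adds a constant number of subformulas, and the remaining definitions add $O(r)$. The numbers $r$ for all path quantifiers sum to at most $\ell$, so the total size is $O(\ell^2)$. $\square$

The binder $\exists$ is used only once for each path quantifier, and there are two ways to avoid it.

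**Corollary 4.3.** PCTL\* translates into $\mathrm H^2\mathrm{PECTL}$ with quadratic size. If $\psi$ is a formula of LTL with past, then $\mathrm E\psi$ is initially equivalent to an $\mathrm H^1\mathrm{PECTL}$-formula of quadratic size.

*Proof.* With a second variable $z$, replace $\exists x\,\chi$ by ${\downarrow}z\,@_{\mathit{root}}\mathrm{EF}{\downarrow}x\,@_z\chi$. At the root, replace it by $\mathrm{EF}{\downarrow}x\,@_{\mathit{root}}\chi$. $\square$

Two variables lead to non-elementary satisfiability [22]. The binder $\exists$, by contrast, leaves Weber's bound intact.

**Theorem 4.4.** Satisfiability for $\mathrm H^1_\exists\mathrm{PECTL}$ is 2EXPTIME-complete, with subformulas shared in the input.

*Proof.* Hardness follows from Theorem 4.2, since CTL\* is 2EXPTIME-hard [20].

For the upper bound, let $\varphi$ have size $s$, and express $\downarrow$ by $\exists$. As there is only one variable, each subformula $\exists x\,\chi$ is closed. Introduce a proposition $p_\chi$ for it. Let $\chi'$ and $\varphi'$ result from $\chi$ and $\varphi$ by replacing their maximal $\exists$-subformulas by these propositions. Then $\varphi$ is satisfiable iff some tree has a node satisfying $\varphi'$ and, for all $\chi$ and all nodes $n$,

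$$p_\chi\text{ holds at }n\quad\iff\quad\chi'\text{ holds at }n\text{ for some value of }x.\tag{2}$$

Encode trees as binary trees by first child and next sibling, padded with dummy nodes. A step to a child becomes a left step followed by finitely many right steps, and a step to the parent reverses this. Being an encoding is a fixed regular condition.

The formula $\chi'$ contains no binder, so $x$ can be read as a proposition marking one node. The usual fixpoint definitions of the modalities turn $\chi'$ into a two-way alternating parity automaton with $O(s)$ states, which reads the encoding with marks for $n$ and $x$. The same applies to $\mathrm{EF}\varphi'$.

Apply (F4) and guess the mark for $x$. This gives a nondeterministic automaton $A_\chi$ with $N=2^{\mathrm{poly}(s)}$ states and $\mathrm{poly}(s)$ priorities. It accepts the tree with $n$ marked iff the right-hand side of (2) holds.

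The implication from right to left in (2) fails iff $A_\chi$ accepts for some marked node without $p_\chi$. A nondeterministic automaton with $O(N)$ states checks this by guessing the node. Its dual is an alternating automaton that checks the implication.

For the other implication, annotate each node $z$ of the encoding with sets $I(z)$ and $O(z)$ of states of $A_\chi$, subject to three conditions.

1. From each state in $I(z)$, the automaton $A_\chi$ accepts the unmarked subtree at $z$.
2. $O(\varepsilon)$ consists of the initial state. For a child $z'$ of $z$ with sibling $z''$, the set $O(z')$ consists of the states sent to $z'$ by those transitions that start in $O(z)$, read the unmarked label of $z$, and send a state of $I(z'')$ to $z''$.
3. If $p_\chi$ holds at $z$, some transition starts in $O(z)$, reads the marked label of $z$, and sends both children states from their sets $I$.

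An accepting run on the tree with $n$ marked consists of transitions along the path to $n$, together with accepting runs on the unmarked subtrees attached to this path. So the implication holds if an annotation exists. Conversely, if the implication holds, taking all sets $I(z)$ maximal gives an annotation.

Condition 1 is checked by an alternating automaton with $O(N)$ states. Conditions 2 and 3 are checked by a nondeterministic automaton with $2^{O(N)}$ states and trivial acceptance condition.

Combine all the alternating automata, apply (F4) once more, and take the product with the automata for conditions 2 and 3. The result has doubly exponentially many states and letters, and exponentially many priorities. Its emptiness is decidable in doubly exponential time. $\square$

Together, Theorems 4.2 and 4.4 place the upper bounds of Weber [21] and of Bozzelli for PCTL\* [3] in a single CTL-like logic.

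## 5 The Normal Form for Path Formulas

It remains to prove (1). We keep the notation of Section 4 and write $[\![\chi]\!]$ for the set of positions at which $\chi$ holds on the fixed path.

**Theorem 5.1.** For every position $t$, we have $t\in[\![\psi]\!]$ if and only if $t\in\psi^+(y,\delta(y))$ for some stable position $y$.

*Proof.* Let $\sigma$ be the largest value that $\delta$ takes infinitely often. Since $\delta$ has finitely many values, all sufficiently large $y$ with $\delta(y)=\sigma$ are stable. Conversely, every stable position has the value $\sigma$. Let $s$ be the least stable position, and for $1\le i\le m+1$ put

$$Z_i=\{y\ge s:\delta_{<i}(y)=\sigma_{<i}\}.$$

Then $Z_1\supseteq\dots\supseteq Z_{m+1}$. The set $Z_{m+1}$ is infinite and consists of exactly the stable positions. If $y'<y$ are consecutive elements of $Z_i$, then $y'$ is the $i$-predecessor of $y$. Moreover, $N_i(y)=\theta_i^+(y,\sigma)$ for $y\in Z_i$.

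Call a subformula $\chi$ *correct on* an infinite set $Z$ if it satisfies two conditions.

- *Soundness.* For all $y\in Z$, we have $\chi^+(y,\sigma)\subseteq[\![\chi]\!]$ and $\chi^-(y,\sigma)\cap[\![\chi]\!]=\emptyset$.
- *Convergence.* Every position lies in $\chi^+(y,\sigma)\cup\chi^-(y,\sigma)$ for all sufficiently large $y\in Z$.

Correctness passes to infinite subsets, and atoms are correct on every infinite set. The operators $\neg$, $\wedge$, $\mathrm X$, $\mathrm Y$ and $\mathrm S$ preserve correctness on a given set. For soundness this is immediate from the table, by monotonicity. For convergence, note that the value of each of these operators at a position depends on only finitely many positions of its arguments. For large $y$, all of those positions are decided correctly.

We show by induction on $i$ that $\theta_i=\alpha\,\mathrm U\,\beta$ is correct on $Z_i$. The formulas $\alpha$ and $\beta$ are built from atoms and formulas $\theta_j$ with $j<i$ by the operators just considered. So they are correct on $Z_i$. A true until-formula has a finite witness, and we obtain:

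(A) $N_i(y)\subseteq[\![\theta_i]\!]$ for all $y\in Z_i$.

(B) Every $t\in[\![\theta_i]\!]$ lies in $N_i(y)$ for all sufficiently large $y\in Z_i$.

*Case $\sigma_i=0$.* Every $y\in Z_i$ satisfies $\delta(y)\le\sigma$ and $\delta_{<i}(y)=\sigma_{<i}$. Hence $\delta_i(y)=0$. This means that the sets $N_i(y)$ form a decreasing sequence as $y$ runs through $Z_i$. By (B), each of them contains $[\![\theta_i]\!]$, and by (A) it equals $[\![\theta_i]\!]$.

Thus $\theta_i^+(y,\sigma)=[\![\theta_i]\!]$ for every $y\in Z_i$. By definition, $\theta_i^-(y,\sigma)$ is the complement of this set in $[0,y]$. So $\theta_i$ is correct on $Z_i$.

*Case $\sigma_i=1$.* We first show that $[\![\theta_i]\!]$ is infinite. Otherwise, (A) and (B) give $N_i(y)=[\![\theta_i]\!]$ for all large $y\in Z_i$. Then $\delta_i(y)=0$ for all large $y\in Z_i$. But $Z_i$ contains the infinite set $Z_{m+1}$, on which $\delta_i=1$, a contradiction. It follows that $\beta$ holds infinitely often.

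By (A) and (B), only $\theta_i^-$ and the positions outside $[\![\theta_i]\!]$ remain to be considered. Let $y\in Z_i$ and $t\in\theta_i^-(y,\sigma)$. By soundness for $\alpha$ and $\beta$, there is $t'\ge t$ such that $\alpha$ fails at $t'$ and $\beta$ fails throughout $[t,t']$. So $t\notin[\![\theta_i]\!]$.

Conversely, let $t\notin[\![\theta_i]\!]$. There is a first position $t''\ge t$ at which $\beta$ holds, and $\alpha$ must fail at some $t'\in[t,t'')$. For all large $y\in Z_i$, we have $t'\in\alpha^-(y,\sigma)$ and $[t,t']\subseteq\beta^-(y,\sigma)$. Hence $t\in\theta_i^-(y,\sigma)$. This completes the induction.

All the $\theta_i$ are therefore correct on $Z_{m+1}$, and so is $\psi$. If $t\in\psi^+(y,\sigma)$ for a stable $y$, then $t\in[\![\psi]\!]$ by soundness. If $t\in[\![\psi]\!]$, then convergence and soundness give $t\in\psi^+(y,\sigma)$ for all large stable $y$. $\square$

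## 6 Conclusion

Nesting under path quantifiers can be removed from CTL\* with past. Five modalities suffice, but no finite set of MSO-definable modalities does so with less than exponential size. One existentially bound variable brings the size down to quadratic and keeps satisfiability in 2EXPTIME. In terms of expressive power, $v$ variables add exactly the ability to count children up to $v+1$.

Several questions remain open.

- Weber's logic $\mathrm H^1\mathrm{PECTL}$ expresses all of PCTL\*. We have proved a polynomial bound for it only for linear-time specifications at the root. Does one $\downarrow$-bound variable suffice for a polynomial translation of all of CTL\*?
- Our formulas share subformulas and can be exponentially long when written out. Is there a translation of polynomial length?
- Theorem 5.1 is a statement about single paths. Does it yield succinct CTL-like forms of logics with strategic or probabilistic path quantifiers?
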